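# Segre classes of arbitrary subschemes as integrals over polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aluffi expressed the Segre class of a monomial scheme, relative to divisors with regular crossings, as an integral over its Newton region. We give a numerical condition that is sufficient for this formula, and necessary when the subscheme is projective. We then prove integral formulas that need no hypothesis on the divisors. They compute the Segre class of any closed subscheme $S\subsetneq V$ of a quasi-projective or nonsingular variety, in the integral Chow group $A_*S$ and in any characteristic. Taking degrees gives Aluffi's Newton–Okounkov formula, extended from complex projective space to all projective varieties.

## 1. Introduction

We work over an algebraically closed field $\Bbbk$. Let $V$ be a scheme of finite type and pure dimension $d$. Let $X_1,\dots,X_n$ be **arbitrary** effective Cartier divisors on $V$. Given nonzero $v_1,\dots,v_r\in\mathbb Z^n_{\ge0}$, put
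$$D_j=v_j\cdot X=\sum_i v_{ji}X_i,\qquad S=D_1\cap\dots\cap D_r .$$
The Newton polyhedron of the *monomial scheme* $S$ is $\Gamma=\operatorname{conv}(v_1,\dots,v_r)+\mathbb R^n_{\ge0}$. Its Newton region is $N=\mathbb R^n_{\geq0}\setminus\Gamma$. Set
$$\Phi_N(X)=\int_N\frac{n!\,X_1\cdots X_n\,da}{(1+a\cdot X)^{n+1}}.$$
This is a rational function of the parameters $X_i$. Each monomial in its expansion defines an intersection product supported on $S$ (see §2).

Write $X_I=\bigcap_{i\in I}X_i$. The divisors *meet properly* if $\operatorname{codim}X_I\ge |I|$ for all $I$, where $\operatorname{codim}\emptyset=\infty$. They have *regular crossings* if their local equations form regular sequences.

Quasi-projective varieties and nonsingular varieties have ample families of line bundles. On such a variety every closed subscheme $S\ne V$ is an intersection of finitely many effective Cartier divisors, so it fits this setting.

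### Previous results

**Aluffi's theorem** [A1, Theorem 1.1]. *If the $X_i$ have regular crossings, then*
$$s(S,V)=\Phi_N(X)\cap[V]\quad\text{in }A_*S. \tag{1}$$

Molcho and Ranganathan [MR] combine (1) with toric modifications in the setting of logarithmically flat schemes.

For non-monomial schemes, the best integral formula I know is in [A3]. For a homogeneous ideal of $\mathbb C[x_0,\dots,x_n]$, an integral over a Newton–Okounkov body computes the *degrees* of the Segre class, and in fact the whole Segre zeta function. That function is rational, with a numerator having nonnegative coefficients [A2]; see [C] for a mixed version. In [A3, §1.1] Aluffi poses the problem of finding such a formula with values in $A_*S$ and with "little or no requirements on the ambient variety".

In another direction, when the $D_j$ are linearly equivalent, van Gastel [vG] expresses $s(S,V)$ through the Stückrad–Vogel cycles of generic members of their linear system.

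### New results

The first theorem determines when (1) holds. Let $\Gamma_I$ be the projection of $\Gamma$ to $\mathbb R^I$. Put $\ell(I)=0$ if $0\in\Gamma_I$, and otherwise
$$\ell(I)=1+\max\{\dim F: F\text{ a compact face of }\Gamma_I\}.$$
Thus $\ell(I)\le|I|$. An *excess component* is an irreducible component $Z$ of some $X_I$ with $\operatorname{codim}Z<\ell(I)$.

**Theorem 1.**

*(a) If $\operatorname{codim}X_I\ge\ell(I)$ for all $I$, then (1) holds.*

*(b) Otherwise, let $q$ be the least codimension of an excess component. Then $s(S,V)-\Phi_N(X)\cap[V]$ vanishes in codimension less than $q$. Its codimension $q$ part is $\sum\mu_Z[Z]$, where $Z$ runs over the excess components of codimension $q$ and each $\mu_Z$ is a positive integer.*

*(c) If $S$ is projective, (1) holds if and only if $\operatorname{codim}X_I\ge\ell(I)$ for all $I$.*

*(d) For any $V$, (1) holds for all monomial schemes if and only if the $X_i$ meet properly.*

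The next two theorems need no condition on the divisors. We state them for a variety $V$. The pure-dimensional case follows by additivity [F, Lemma 4.2].

A *model* of $(V;X)$ is a proper birational morphism of varieties $\pi:V'\to V$, together with effective Cartier divisors $Y_1,\dots,Y_m$ on $V'$ that meet properly, such that
$$\pi^*X_i=\sum_\rho u_{\rho i}Y_\rho,\qquad u_\rho\in\mathbb Z^n_{\ge0}.$$
Models exist in every characteristic (Lemma 6). For $\sigma\subseteq\{1,\dots,m\}$ put
$$V_\sigma=\pi_*\Big(\prod_{\rho\in\sigma}Y_\rho\cdot[V']\Big),\qquad C_\sigma=\sum_{\rho\in\sigma}\mathbb R_{\ge0}u_\rho .$$
Then $V_\sigma$ is an effective cycle of codimension $|\sigma|$. Let $\mathcal T$ be the set of $\sigma$ such that $V_\sigma\neq0$ and the $u_\rho$, $\rho\in\sigma$, are linearly independent. These data do not depend on $S$.

For a compact face $F$ of $\Gamma$, let
$$F^*=\{w\in\mathbb R^n:\ \langle w,\cdot\rangle=1\text{ on }F,\ \ \langle w,\cdot\rangle\ge1\text{ on }\Gamma\}.$$

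**Theorem 2.** *Let $\varepsilon\in\mathbb R^n_{>0}$ be sufficiently small, with $1,\varepsilon_1,\dots,\varepsilon_n$ linearly independent over $\mathbb Q$. Then*
$$s(S,V)=\sum_{(F,\sigma)}\left(\int_{\operatorname{conv}(0,F)}\frac{k!\,d_\sigma a}{(1+a\cdot X)^{k+1}}\right)\cap V_\sigma\quad\text{in }A_*S .$$
*The sum is over compact faces $F$ of $\Gamma$ and $\sigma\in\mathcal T$ such that $k:=|\sigma|=\dim F+1$ and $C_\sigma+\varepsilon$ meets $F^*$. For these pairs, $V_\sigma$ is supported on $S$, and the $u_\rho$, $\rho\in\sigma$, are linear coordinates on the span of $F$. The measure $d_\sigma a$ is Lebesgue measure in these coordinates.*

The third theorem is intrinsic: its statement involves no model. Call $c\in\mathbb R^r$ *generic* if its entries are linearly independent over $\mathbb Q$. Consider real valuations $\nu$ of $\Bbbk(V)$, trivial on $\Bbbk$, that have a center $Z_\nu$ on $V$. Write $G_\nu$ for the value group, $\kappa(\nu)$ for the residue field, and $\nu(D)$ for the value of a local equation of $D$. Call $\nu$ a *$c$-vertex* if

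- $\nu(D_j)\ge c_j$ for all $j$, and
- the set $J(\nu)=\{j:\nu(D_j)=c_j\}$ has exactly $\operatorname{codim}Z_\nu$ elements.

**Theorem 3.** *Let $S=D_1\cap\dots\cap D_r$ be any intersection of effective Cartier divisors on a variety $V$. Let $c$ be generic and sufficiently close to $\mathbf 1=(1,\dots,1)$. Then there are finitely many $c$-vertices. For each of them, $G_\nu$ is free of rank $k=|J(\nu)|$, and $f_\nu=[\kappa(\nu):\Bbbk(Z_\nu)]$ is finite.*

*Let $\Delta_\nu\subset G_\nu\otimes_{\mathbb Z}\mathbb R\cong\mathbb R^k$ be the simplex with vertices $0$ and $\nu(D_j)\otimes1$, $j\in J(\nu)$. Let $a\mapsto D(a)$ be the linear map sending $\nu(D_j)\otimes 1$ to $D_j$ for $j\in J(\nu)$. Then*
$$\boxed{\,s(S,V)=\sum_{\nu}\left(\int_{\Delta_\nu}\frac{k!\,da}{(1+D(a))^{k+1}}\right)\cap f_\nu[Z_\nu]\quad\text{in }A_*S,\,}$$
*where $da$ is normalized by the lattice $G_\nu$. Equivalently, with $e_\nu=[G_\nu:\sum_{j\in J(\nu)}\mathbb Zc_j]$,*
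$$s(S,V)=\sum_J\frac{1}{\prod_{j\in J}(1+D_j)}\cap Z_J,\qquad Z_J=\sum_{J(\nu)=J}e_\nu f_\nu[Z_\nu]. \tag{2}$$

When the $X_i$ meet properly, this reproduces (1) simplex by simplex for a triangulation of $N$ (see §5).

Theorem 3 gives an integral formula in $A_*S$ on an essentially arbitrary variety, as sought in [A3]. It uses finitely many simplices with cycle coefficients, rather than one body. Cycle coefficients cannot be avoided. If $S$ is a plane in a smooth quadric fourfold $V$, then $\operatorname{Pic}V=\mathbb ZH$ and $[S]$ is not a multiple of $H^2$. So no power series in divisors of $V$ gives $s(S,V)$, even after push-forward to $V$.

The last theorem shows that (2) lifts the integral of [A3] to the Chow group. Let $V=\operatorname{Proj}R$, where $R$ is a standard graded domain and $d\ge1$. Let $S$ be defined by $\mathfrak a=(g_1,\dots,g_r)$, where $g_j\neq0$ is homogeneous of degree $d_j\geq1$.

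Fix an admissible flag on $V$ in the sense of [LM], with valuation $\varphi:\Bbbk(V)^*\to\mathbb Z^d$. Fix a linear form $x_0$ that does not vanish at the point of the flag. For homogeneous $g\neq 0$ write $\varphi(g)=\varphi(g/x_0^{\deg g})$. Following [A3], put
$$\Delta(\mathfrak a)=\overline{\{(\varphi(g),\deg g)/m:\ m\ge1,\ 0\ne g\in\mathfrak a^m\text{ homogeneous}\}}\subseteq\mathbb R^{d}\times\mathbb R .$$
Define $\Delta(R)$ in the same way, and write $|a|$ for the last coordinate of $a$.

**Theorem 4.** *For generic $c$ sufficiently close to $\mathbf 1$, let $\widehat Z_J$ be the cycles (2) for the divisors of the $g_j$ on $\operatorname{Spec}R$. They are cones, and their projectivizations are the cycles $Z_J$ for $V$. For all $t>0$,*
$$\int_{\Delta(R)\setminus\Delta(\mathfrak a)}\frac{(d+1)!\,t^{d+1}\,da}{(1+|a|t)^{d+2}}=\sum_J\frac{\deg(\widehat Z_J)\,t^{|J|}}{\prod_{j\in J}(1+d_jt)}, \tag{3}$$
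*where the origin has degree $1$. For $k\le d$, the coefficient of $t^k$ is the degree of the codimension $k$ part of $s(S,V)$.*

For $V=\mathbb P^d_{\mathbb C}$, the left side of (3) is the Segre zeta function, by [A3].

### Sources of ideas

We use Aluffi's theorem only for the coordinate divisors in a split vector bundle. The positivity in Theorem 1 is a polar variety argument, in the spirit of Teissier and Gaffney [G]. Lemma 6 adapts Tevelev's Hilbert scheme argument [T]. The displacement in Theorem 2 is modelled on Fulton–Sturmfels [FS]. Degree formulas that sum over simplices attached to valuations occur in [CFL]. The volume computation in §6 follows [A3].

## 2. Triangulating the Newton region

We use two elementary integrals (compare [A1, §2.2]). For a basis $b_1,\dots,b_k$ of $\mathbb R^k$ and a linear form $L$,
$$\int_{\operatorname{conv}(0,b_1,\dots,b_k)}\frac{k!\,da}{(1+L(a))^{k+1}}=\frac{|\det(b_1,\dots,b_k)|}{\prod_j(1+L(b_j))}. \tag{4}$$
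This holds when all $L(b_j)\ge0$, and also as an identity of power series. For $A,x>0$ and $k\ge1$,
$$\int_0^\infty\frac{k!\,x\,d\mu}{(A+\mu x)^{k+1}}=\frac{(k-1)!}{A^k}. \tag{5}$$

For $c\in\mathbb R^r$ let
$$P_c=\{w\in\mathbb R^n_{\ge0}:\langle w,v_j\rangle\ge c_j\text{ for all }j\}.$$
For $w\in P_c$ put $I(w)=\{i:w_i>0\}$ and $J(w)=\{j:\langle w,v_j\rangle=c_j\}$.

**Lemma 5.** *Let $c$ be generic and sufficiently close to $\mathbf 1$, where the required closeness depends only on the $v_j$.*

*(a) For $w\in P_c$ we have $|J(w)|\le|I(w)|$, with equality exactly at the vertices of $P_c$. At a vertex, $m(w):=|\det(v_{ji})_{j\in J(w),\,i\in I(w)}|$ is nonzero, and the $w_i$, $i\in I(w)$, are linearly independent over $\mathbb Q$.*

*(b) Summing over the vertices of $P_c$,*
$$\Phi_N(X)=\sum_w\frac{m(w)\prod_{i\in I(w)}X_i}{\prod_{j\in J(w)}(1+D_j)}. \tag{6}$$

*Proof.* (a) A rational relation among the vectors $(v_{ji})_{i\in I(w)}$, $j\in J(w)$, would give a rational relation among the $c_j$. So the $|J(w)|+n-|I(w)|$ constraints that are tight at $w$ are linearly independent. There are at most $n$ of them, and exactly $n$ if and only if $w$ is a vertex. In that case the $\mathbb Q$-span of the $w_i$ contains $|I(w)|$ independent numbers $c_j$.

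(b) The recession cone of $P_c$ is $\mathbb R^n_{\geq0}$. Hence the inner normal cones at the vertices,
$$K_w=\operatorname{cone}\big(v_j\ (j\in J(w)),\ e_i\ (i\notin I(w))\big),$$
subdivide $\mathbb R^n_{\ge0}$.

For each pair $(I,J)$ indexing a nonzero minor of $(v_{ji})$, let $w^{I,J}(c)$ be the solution of
$$w_i=0\ \ (i\notin I),\qquad \langle w,v_j\rangle=c_j\ \ (j\in J).$$
If $w^{I,J}(\mathbf 1)\notin P_{\mathbf 1}$, then $w^{I,J}(c)\notin P_c$ for $c$ near $\mathbf 1$. There are finitely many pairs. So for each vertex $w$ of $P_c$, the point $w^0=w^{I(w),J(w)}(\mathbf 1)$ lies in $P_{\mathbf 1}$. In particular $\langle w^0,\cdot\rangle\ge1$ on $\Gamma$.

Let $a=\sum\lambda_jv_j+\sum\mu_ie_i\in K_w$. If $\sum\lambda_j\ge1$, then $a\in\Gamma$. If $\sum\lambda_j<1$, then $a\notin\Gamma$, because $\langle w^0,a\rangle=\sum\lambda_j$. Thus $N\cap K_w$ is given by $\sum\lambda_j<1$.

The change to the coordinates $(\lambda,\mu)$ has Jacobian $m(w)$. Integrating over $\mu$ by (5), and then over $\lambda$ by (4), gives the term of $w$ in (6). ∎

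Since $c_j>0$, every $v_j$ has a nonzero coordinate in $I(w)$. Therefore $X_{I(w)}\subseteq S$, and (6) gives the class $\Phi_N(X)\cap[V]\in A_*S$.

## 3. Proof of Theorem 1

**Step 1: fibre dimensions.** Blow up $\mathbb A^n$ along the ideal $(x^{v_1},\dots,x^{v_r})$. Consider a point whose vanishing coordinates are exactly those in $I$. It lies in the center if and only if $0\notin\Gamma_I$. In that case the fibre over it has dimension $\ell(I)-1$; compare [B].

To see this, invert the other coordinates. The normalized blow-up becomes the product of a torus with the toric variety of the normal fan of $\Gamma_I$. A face $F$ of $\Gamma_I$ corresponds to an orbit of dimension $\dim F$. This orbit lies over the origin of $\mathbb A^I$ exactly when $F$ is compact.

By semicontinuity of fibre dimension, $I\subseteq I'$ implies $\ell(I)\le\ell(I')$.

For a subvariety $Z\subseteq V$ let $I_Z=\{i:Z\subseteq X_i\}$. Call $Z$ *bad* if $\operatorname{codim}Z<\ell(I_Z)$. Bad subvarieties lie in $S$. Excess components are bad, and every bad subvariety lies in an excess component. So the bad subvarieties of least codimension are exactly the excess components of least codimension.

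Badness is unchanged if $V$ is replaced by an irreducible component containing $Z$. Both sides of (1) are additive in the cycle $[V]$. For (a) and (b) we may therefore assume that $V$ is a variety. Let $\Omega\subseteq S$ be the union of the excess components.

**Step 2: the integral as a pull-back.** Let $\mathcal V$ be the total space of $\bigoplus_i\mathcal O(X_i)$. The canonical sections define a regular embedding $\iota:V\to\mathcal V$ of codimension $n$. The coordinate hyperplane bundles $\mathcal X_i\subset\mathcal V$ have regular crossings, and $\iota^*\mathcal X_i=X_i$. Let $\mathcal S=\bigcap_j v_j\cdot\mathcal X$, so that $\iota^{-1}(\mathcal S)=S$.

The refined Gysin map $\iota^!$ commutes with proper push-forward, with Chern classes, and with intersection by Cartier divisors [F, §§6.2–6.4]. Applying it to Aluffi's theorem for $\mathcal S\subset\mathcal V$ gives
$$\iota^!s(\mathcal S,\mathcal V)=\Phi_N(X)\cap[V]\quad\text{in }A_*S. \tag{7}$$

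**Step 3: the error term.** Let $p:B\to\mathcal V$ be the blow-up along $\mathcal S$. Let $E$ be its exceptional divisor and $h=c_1(\mathcal O(-E))$. Put $B_V=p^{-1}(\iota(V))$, and let $\widetilde V\subseteq B_V$ be the strict transform, so $\widetilde V=\mathrm{Bl}_SV$. Locally over $V$, the map $p$ is the product of an open subset of $V$ with the blow-up of Step 1.

Every component $W$ of $B_V$ has dimension at least $d$, since $B_V$ is locally cut out in $B$ by $n$ equations. If $W\ne\widetilde V$, then $Z=p(W)$ lies in $S$, and Step 1 gives
$$\ell(I_Z)-1\ge\dim W-\dim Z\ge\operatorname{codim}Z .$$
So $Z$ is bad. Hence $B_V=\widetilde V\cup p^{-1}(\Omega)$ as sets, and
$$\iota^![B]=[\widetilde V]+\gamma$$
for some $d$-cycle $\gamma$ on $p^{-1}(\Omega)$. The coefficient of $[\widetilde V]$ is $1$ because $p$ is an isomorphism away from $\mathcal S$.

We have $s(\mathcal S,\mathcal V)=p_*\big((1-h)^{-1}\cap E\cdot[B]\big)$. Also $E\cdot\gamma=-h\cap\gamma$, since $\gamma$ lies in $E$. Applying $\iota^!$ and using (7), we obtain
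$$s(S,V)-\Phi_N(X)\cap[V]=\sum_{k\ge1}p_*(h^k\cap\gamma). \tag{8}$$
If $\Omega=\emptyset$, this proves (a).

Otherwise $\dim\Omega=d-q$, and the $k$-th term of (8) is defined in $A_{d-k}\Omega$. It vanishes for $k<q$. For $k=q$ it equals $\sum\mu_Z[Z]$, summed over the excess components of codimension $q$, for certain integers $\mu_Z$.

**Step 4: positivity.** Fix such a $Z$, with generic point $\eta$. The integer $\mu_Z$ is unchanged if $\mathcal V$ is replaced by an open neighbourhood of $\iota(\eta)$. So assume that $\mathcal V$ is affine and $\Omega=Z$. Then $\mathcal O(-E)$ is globally generated and $p$-ample.

Choose general divisors $T_1,\dots,T_q$ in a base-point-free linear system of $\mathcal O(-E)$, and put $Q=\bigcap T_i$. By generality:

- $Q$ has pure dimension $d+n-q$ and has no component contained in $E$;
- $\dim(Q\cap E\cap\widetilde V)\le d-1-q$.

A point of $Q\cap\widetilde V$ over $\eta$ would lie in $E$ and have closure of dimension at least $d-q$. So there is no such point. After removing the closed set $p(Q\cap\widetilde V)$ from $\mathcal V$, we may assume $Q\cap\widetilde V=\emptyset$. Then $Q\cap B_V\subseteq p^{-1}(Z)$.

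The fibre $p^{-1}(\eta)$ is projective of dimension $\ell(I_Z)-1\ge q$, and $\mathcal O(-E)$ is ample on it. So $Q$ meets this fibre. It follows that $\iota^{-1}(p(Q))=Z$ as sets.

The cycle $\alpha=T_1\cdots T_q\cdot[B]$ is a positive combination of the components of $Q$. None of them lies in $E$, so $p_*\alpha$ is an effective cycle with support $p(Q)$. This support meets $\iota(V)$ exactly in $Z$, which has the expected dimension $d-q$. Intersection multiplicities at proper components are positive [F, Proposition 7.1(a)]. Hence $\iota^!p_*\alpha$ is a positive multiple of $[Z]$.

On the other hand, $Q\cap\widetilde V=\emptyset$ gives
$$\iota^!p_*\alpha=p_*\big(T_1\cdots T_q\cdot([\widetilde V]+\gamma)\big)=p_*(h^q\cap\gamma)=\mu_Z[Z]$$
in $A_{d-q}Z\cong\mathbb Z$. Thus $\mu_Z>0$, which proves (b).

**Step 5: the two criteria.** A nonzero effective cycle on a projective scheme has positive degree, so (a) and (b) give (c).

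If the $X_i$ meet properly, (a) applies to every $S$ because $\ell(I)\le|I|$. Conversely, suppose some $X_I$ has a component $Z$ of codimension less than $|I|$, and take $S=X_I$. Then $[Z]$ occurs in $s(S,V)$ with positive coefficient [F, §4.3]. But $\Phi_N=\prod_{i\in I}X_i/(1+X_i)$ has no terms of degree less than $|I|$. This proves (d). ∎

## 4. Models and the proof of Theorem 2

From now on $V$ is a variety. Let $T=\mathbb G_m^n$. Let $\Sigma$ be a unimodular fan with support $\mathbb R^n_{\ge0}$, and let $T_\Sigma\to\mathbb A^n$ be the corresponding proper birational toric morphism.

Let $U\subseteq V$ be an affine open set on which each $X_i$ has an equation $x_i$. Let $G\subset U\times T$ be the graph of $(x_1,\dots,x_n)$ over $U\setminus\bigcup X_i$, and let $U_\Sigma$ be its closure in $U\times T_\Sigma$. It is closed in $U\times_{\mathbb A^n}T_\Sigma$, hence proper and birational over $U$.

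Multiplying the $x_i$ by units changes $U_\Sigma$ by a $U$-automorphism of $U\times T_\Sigma$ that preserves each toric divisor. So the $U_\Sigma$ glue to $\pi:V_\Sigma\to V$, and the toric divisors induce effective Cartier divisors $Y_\rho$ on $V_\Sigma$. They satisfy $\pi^*X_i=\sum u_{\rho i}Y_\rho$, where the $u_\rho$ are the primitive ray generators of $\Sigma$.

**Lemma 6.** *For a suitable $\Sigma$ the $Y_\rho$ meet properly, so that $V_\Sigma$ is a model.*

*Proof.* Cover $V$ by finitely many open sets $U$ as above. For each, let $\overline U$ be a projective closure, and let $\overline G$ be the closure of $G$ in $\overline U\times\mathbb P^n$. The torus acts on the second factor.

Consider the map $y\mapsto y^{-1}\overline G$ from $T$ to the Hilbert scheme with the appropriate Hilbert polynomial. This Hilbert scheme embeds equivariantly in a projective space with a linear $T$-action. So the map is given by finitely many characters of $T$. It extends to $T_\Sigma$ whenever the minimum of these characters is linear on each cone of $\Sigma$.

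Choose a unimodular $\Sigma$ with this property for all the sets $U$. For each $U$ we obtain a closed subscheme $\mathcal G\subset\overline U\times\mathbb P^n\times T_\Sigma$ whose fibres over $T_\Sigma$ have dimension $d$.

The set
$$W=\{(z,t,y)\in U\times T\times T_\Sigma:(z,ty)\in U_\Sigma\}\cong U_\Sigma\times T$$
is irreducible. Its dense open part where $y\in T$ lies in $\mathcal G$, so $W\subseteq\mathcal G$.

Let $y$ be a point of the orbit $O_\tau$ of a cone $\tau\in\Sigma$. The fibre $W_y$ surjects onto $U_\Sigma\cap(U\times O_\tau)$, with fibres of dimension $\dim\tau$. Therefore
$$\dim\big(U_\Sigma\cap(U\times O_\tau)\big)\le d-\dim\tau .$$
An intersection of $k$ distinct toric divisors is a union of orbits $O_\tau$ with $\dim\tau\geq k$. So the $Y_\rho$ meet properly. ∎

Now fix any model $\pi:V'\to V$. Then $\pi^{-1}(S)$ is monomial in the $Y_\rho$, with exponent vectors $(\langle u_\rho,v_j\rangle)_\rho$. Let $P'_c\subset\mathbb R^m$ be the corresponding polyhedron of §2. If one of these exponent vectors is zero, then $S$, $P'_c$ and the sums in Theorems 2 and 3 are all empty, so we ignore this case.

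Apply Theorem 1(d) and (6) on $V'$, and push forward. Segre classes are birationally invariant [F, Proposition 4.2], and the denominators in (6) are pulled back from $V$. For generic $c$ near $\mathbf 1$, the projection formula gives
$$s(S,V)=\sum_{\lambda\text{ vertex of }P'_c}\frac{m(\lambda)}{\prod_{j\in J(\lambda)}(1+D_j)}\cap V_{I(\lambda)}\quad\text{in }A_*S. \tag{9}$$
Each $V_{I(\lambda)}$ here is supported on $S$.

*Proof of Theorem 2.* Take
$$c_j=1-\langle\varepsilon,v_j\rangle+\delta_j,$$
where $\delta$ is sufficiently small in terms of $\varepsilon$, and both $c$ and $\delta$ are generic. The genericity conditions exclude only countably many affine hyperplanes of values of $\delta$.

Consider pairs $(\sigma,J)$ with $\sigma\in\mathcal T$, $|J|=|\sigma|$ and
$$m(\sigma,J):=|\det(\langle u_\rho,v_j\rangle)_{\rho\in\sigma,\,j\in J}|\ne0 .$$
For such a pair let $w(\delta)\in\operatorname{span}C_\sigma$ be the solution of $\langle w+\varepsilon,v_j\rangle=1+\delta_j$, $j\in J$. The terms of (9) with $V_{I(\lambda)}\ne0$ correspond to the pairs satisfying
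$$w(\delta)\in\operatorname{relint}C_\sigma,\qquad\langle w(\delta)+\varepsilon,v_j\rangle>1+\delta_j\quad(j\notin J). \tag{10}$$
Call these pairs *active*. Call $(F,\sigma)$ *admissible* if it occurs in the sum of Theorem 2.

*Claim.* Let $(F,\sigma)$ be admissible, with $w\in C_\sigma$ and $w+\varepsilon\in F^*$. Then $w\in\operatorname{relint}C_\sigma$, the face of $\Gamma$ on which $w+\varepsilon$ equals $1$ is exactly $F$, and $\operatorname{span}C_\sigma$ pairs perfectly with $\operatorname{span}F$.

To prove the claim, let $\tau\subseteq\sigma$ be minimal with $w\in C_\tau$. Let $F'\supseteq F$ be the face on which $w+\varepsilon$ equals $1$. It is compact because $w+\varepsilon\in\mathbb R^n_{>0}$.

Suppose a nonzero $a\in\operatorname{span}F'$ is annihilated by $C_\tau$. We may take $a=\sum q_jv_j$ with $q_j\in\mathbb Q$ and $v_j\in F'$. Then
$$\langle\varepsilon,a\rangle=\langle w+\varepsilon,a\rangle=\sum q_j\in\mathbb Q,$$
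contrary to the choice of $\varepsilon$. Hence
$$\dim F+1\le\dim F'+1\le|\tau|\le|\sigma|=\dim F+1 .$$
All of these are equalities, and the claim follows.

Now let $(\sigma,J)$ be active. There are finitely many pairs and $\delta$ is small, so the non-strict versions of (10) hold at $\delta=0$. Thus $w(0)\in C_\sigma$, and $w(0)+\varepsilon$ has minimum $1$ on $\Gamma$. The minimum is attained on a compact face $F$ containing the $v_j$, $j\in J$. The rationality argument above gives $\dim F+1\le|\sigma|=|J|$. So these $v_j$ form a basis of $\operatorname{span}F$. Hence $(F,\sigma)$ is admissible, and $F$ is determined by $J$.

Conversely, let $(F,\sigma)$ be admissible. Let $J$ index points $v_j\in F$ that form a basis of $\operatorname{span}F$. By the claim, $m(\sigma,J)\neq0$ and $w(0)$ is the point $w$ of the claim. All conditions in (10) hold strictly at $\delta=0$, except those with $v_j\in F$.

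The restriction of $w(\delta)-w(0)$ to $\operatorname{span}F$ is the linear form $L$ with $L(v_j)=\delta_j$ for $j\in J$. So $(\sigma,J)$ is active if and only if
$$L(v_j)>\delta_j\quad\text{for all }j\notin J\text{ with }v_j\in F .$$
This says that $J$ is a maximal simplex of the regular triangulation of $F$ defined by the generic heights $-\delta_j$.

The pyramids with apex $0$ over these simplices triangulate $\operatorname{conv}(0,F)$. Summing (4) over them gives
$$\sum_J\frac{m(\sigma,J)}{\prod_{j\in J}(1+D_j)}=\int_{\operatorname{conv}(0,F)}\frac{k!\,d_\sigma a}{(1+a\cdot X)^{k+1}} .$$
Grouping the terms of (9) by admissible pairs proves the theorem. ∎

## 5. Proof of Theorem 3

We use the following case of the generalized stability theorem [K, Theorem 1.1]. Let $L$ be a field. Let $\nu_0$ be a real valuation of $K_0=L(y_1,\dots,y_k)$, trivial on $L$, such that the $\nu_0(y_i)$ are linearly independent over $\mathbb Q$. Then $(K_0,\nu_0)$ is defectless. That is, for any extension $\nu$ of $\nu_0$ to a finite extension $K$, the henselizations satisfy
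$$[K^h_\nu:K_0^h]=[G_\nu:G_{\nu_0}]\,[\kappa(\nu):\kappa(\nu_0)].$$

**Lemma 7.** *Let $Z$ be a subvariety of codimension $k\ge1$ in a variety with function field $K$. Let $y_1,\dots,y_k$ be a system of parameters of the local ring $O$ at $Z$. Let $\lambda_1,\dots,\lambda_k>0$ be linearly independent over $\mathbb Q$. Then finitely many real valuations $\nu$ of $K$ have center $Z$ and satisfy $\nu(y_i)=\lambda_i$ for all $i$. Summing over them,*
$$\sum_\nu\Big[G_\nu:\sum_i\mathbb Z\lambda_i\Big]\,[\kappa(\nu):\Bbbk(Z)]=e(y_1,\dots,y_k;O),$$
*the Hilbert–Samuel multiplicity.*

*Proof.* Lift a transcendence basis of $\Bbbk(Z)$ to $O$. It generates a field $L\subset O$ with $[\Bbbk(Z):L]<\infty$. The completion $\widehat O$ has dimension $k$ and is finite over $L[[y]]$. So the $y_i$ are algebraically independent over $L$, and $K$ is finite over $K_0=L(y)$.

Put $A=L[y]_{(y)}$. By Zariski's main theorem, $O=A'_{\mathfrak m}$ for a finite $A$-subalgebra $A'\subseteq O$ and a maximal ideal $\mathfrak m$ of $A'$.

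There is a unique valuation $\nu_0$ of $K_0$ that is trivial on $L$ and has $\nu_0(y_i)=\lambda_i$. Its value group is $\sum\mathbb Z\lambda_i$ and its residue field is $L$. Each of its finitely many extensions to $K$ is centered at a maximal ideal of $A'$. The valuations in the lemma are exactly the extensions centered at $\mathfrak m$.

Choose $z\in\mathfrak m$ congruent to $1$ modulo every other maximal ideal of $A'$. Its characteristic polynomial $\chi(t)$ for $K/K_0$ lies in $A[t]$, since $A$ is normal. Let $b$ be the multiplicity of $0$ as a root of the reduction of $\chi$ in $L[t]$. We compute $b$ in two ways.

First, $A'\otimes_A\widehat A$ is the product of the completions of $A'$ at its maximal ideals, and $\chi$ factors accordingly over $\widehat A$. The factor for $\mathfrak m$ reduces to a power of $t$. The other factors reduce to powers of $t-1$. Hence, by [M, Theorem 14.8],
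$$b=\operatorname{rank}_{\widehat A}\widehat O=e(y;O)\,[\Bbbk(Z):L].$$

Second, $K\otimes_{K_0}K_0^h=\prod_\nu K^h_\nu$, where $\nu$ runs over all extensions of $\nu_0$. Again $\chi$ factors accordingly. The factor for $\nu$ reduces to a power of $t$ if $\nu$ is centered at $\mathfrak m$, and to a power of $t-1$ otherwise. By the stability theorem,
$$b=\sum_{\nu\text{ centered at }\mathfrak m}[G_\nu:G_{\nu_0}]\,[\kappa(\nu):L].$$
Divide both expressions by $[\Bbbk(Z):L]$. ∎

*Proof of Theorem 3.* Choose divisors $X_i$ in which the $D_j$ are monomials, for instance $X_j=D_j$. Choose a model $V'$, and take $c$ close enough to $\mathbf 1$ for Lemma 5 to apply to $P'_c$.

Let $\nu$ be centered on $V$, with $\nu(D_j)\ge c_j$ for all $j$. Since $\pi$ is proper, $\nu$ has a center $Z'$ on $V'$, and $\pi(Z')=Z_\nu$. The vector $\lambda=(\nu(Y_\rho))_\rho$ lies in $P'_c$. It satisfies $J(\lambda)=J(\nu)$ and $I(\lambda)=\{\rho:Z'\subseteq Y_\rho\}$. By Lemma 5(a), and because the $Y_\rho$ meet properly,
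$$|J(\nu)|\le|I(\lambda)|\le\operatorname{codim}Z'\le\operatorname{codim}Z_\nu .$$
So $\nu$ is a $c$-vertex if and only if all three inequalities are equalities. This means that:

1. $\lambda$ is a vertex of $P'_c$;
2. $Z'$ is a component of $\bigcap_{\rho\in I(\lambda)}Y_\rho$;
3. $\dim\pi(Z')=\dim Z'$.

There are finitely many pairs $(\lambda,Z')$ with these properties. Fix one. Since the $Y_\rho$ meet properly, $Z'$ lies on no $Y_\rho$ with $\rho\notin I(\lambda)$. So the $c$-vertices belonging to $(\lambda,Z')$ are exactly the valuations of Lemma 7 for $Z'$, the local equations $y_\rho$ of the $Y_\rho$, and the values $\lambda_\rho$, with $\rho\in I(\lambda)$. That lemma applies by Lemma 5(a). This proves the finiteness assertions and shows that $G_\nu$ is free of rank $|J(\nu)|$.

For these valuations,
$$e_\nu=m(\lambda)\Big[G_\nu:\sum_\rho\mathbb Z\lambda_\rho\Big],\qquad f_\nu[Z_\nu]=[\kappa(\nu):\Bbbk(Z')]\,\pi_*[Z'].$$
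By Lemma 7, their total contribution to $\sum e_\nu f_\nu[Z_\nu]$ is
$$m(\lambda)\,e(y;\mathcal O_{V',Z'})\,\pi_*[Z'].$$

The multiplicity $e(y;\mathcal O_{V',Z'})$ is the coefficient of $Z'$ in $\prod_{\rho\in I(\lambda)}Y_\rho\cdot[V']$ [F, §7.1]. Components that fail condition 3 push forward to zero. Summing over $Z'$ and $\lambda$ therefore gives an equality of cycles
$$Z_J=\sum_{\substack{\lambda\text{ vertex of }P'_c\\ J(\lambda)=J}}m(\lambda)\,V_{I(\lambda)}. \tag{11}$$
Now (2) is (9). The integral form follows from (4), since $\Delta_\nu$ has normalized volume $e_\nu$. ∎

If the $X_i$ meet properly, we may take $V'=V$. The proof then shows that the $c$-vertices with $(\nu(X_i))_i=w$ together contribute exactly the integral of (1) over the cell $N\cap K_w$.

## 6. Proof of Theorem 4

Write $\Psi(t)$ and $\zeta(t)$ for the left and right sides of (3). For $M\geq0$ let $V^M=\operatorname{Proj}R[y_1,\dots,y_M]$, and let $S^M$ be the subscheme defined by $\mathfrak a$. Let $\theta^M_k$ be the degree of the codimension $k$ part of $s(S^M,V^M)$.

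**Step 1: the cycles.** Choose $\Sigma$ as in Lemma 6 for $\operatorname{Spec}R$ and the divisors of the $g_j$. The construction $W\mapsto W_\Sigma$ commutes with open restriction and with products by affine spaces.

The variety $W=(\operatorname{Spec}R\times\mathbb A^M)\setminus\{0\}$ is a Zariski locally trivial $\mathbb G_m$-bundle over $V^M$. Hence the same $\Sigma$ gives a model of every $V^M$. One $c$ serves for all $M$, because $P'_c$ depends only on $\Sigma$ and $c$.

By (11), the cycle $Z_J$ of $V^M$ pulls back to $(\widehat Z_J\times\mathbb A^M)|_W$. Taking $M=0$ shows that $\widehat Z_J$ is a cone with projectivization $Z_J$. Taking degrees in (2) for general $M$ gives
$$\zeta(t)\equiv\sum_{k\le d+M}\theta_k^Mt^k\pmod{t^{d+M+1}}. \tag{12}$$

**Step 2: volumes of slices.** Let $H$ be the hyperplane class, and let $E$ now denote the exceptional divisor of $\mathrm{Bl}_SV$. Write $\Delta(\mathfrak a)_s$ for the slice $|a|=s$. For rational $s>0$ put
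$$\Delta'_s=\overline{\{\varphi(g)/m:\ m\ge1,\ 0\neq g\in(\mathfrak a^m)_{ms}\}} .$$
Taking powers of $g$ and multiplying by powers of $x_0$ shows that
$$\Delta'_{s'}\subseteq\Delta(\mathfrak a)_s\subseteq\Delta'_{s''}\qquad\text{whenever } s'<s<s''\text{ with }s',s''\text{ rational}. \tag{13}$$

We use Okounkov's volume theorem ([LM, §2.1], [KK]) in the following form. Suppose a finite-dimensional space $\Lambda$ of rational functions defines a birational map onto a projective variety of degree $e$. Then the closure of $\bigcup_m\varphi(\Lambda^m\setminus0)/m$ has volume $e/d!$. This is a semigroup count, valid in every characteristic: the set $\varphi(\Lambda^m\setminus0)$ has $\dim\Lambda^m$ elements, and birationality implies that the graded semigroup generates $\mathbb Z^{d+1}$.

Let $s=b/l>\max d_j$, with $b,l$ positive integers. Then $(\mathfrak a^{lm})_{bm}=((\mathfrak a^l)_b)^m$. The linear system $(\mathfrak a^l)_b=(\mathfrak a^l)_{b-1}R_1$ defines a morphism on $\mathrm{Bl}_SV$ that is birational onto its image, with hyperplane class $bH-lE$. So $d!\operatorname{vol}\Delta'_s=(sH-E)^d$. By (13),
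$$d!\operatorname{vol}\Delta(\mathfrak a)_s=(sH-E)^d\qquad\text{for all real }s>\max d_j .$$
In the same way, $d!\operatorname{vol}\Delta(R)_s=(sH)^d$ for all $s>0$.

For $k\ge1$ we have $\theta_k^0=-(-E)^kH^{d-k}$. So the volume of the slice of $\Delta(R)\setminus\Delta(\mathfrak a)$ at height $s\ge0$ differs from
$$\frac1{d!}\sum_{k=1}^d\binom dk\theta^0_k\,s^{d-k}$$
by a bounded function with compact support. The beta integral gives
$$\int_0^\infty\frac{(d+1)!\,t^{d+1}s^{d-k}\,ds}{(1+st)^{d+2}}=k!\,(d-k)!\,t^k .$$
Therefore
$$\Psi(t)=\sum_{k\le d}\theta_k^0t^k+t^{d+1}\psi(t), \tag{14}$$
where $\psi$ is real analytic on an open interval containing $[0,\infty)$.

**Step 3: adding variables.** On $V^1=\operatorname{Proj}R[y]$, use the flag consisting of $V=\{y=0\}$ followed by the given flag. Its valuation sends a homogeneous element $\sum_b h_by^b$ to $(b,\varphi(h_b))$, where $b$ is least with $h_b\neq0$. Since $\mathfrak a^mR[y]=\bigoplus_b\mathfrak a^my^b$,
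$$\Delta(\mathfrak aR[y])=\{(b,x,s+b):b\ge0,\ (x,s)\in\Delta(\mathfrak a)\}.$$
The same description holds for $\Delta(R[y])$. Integrating over $b$ by (5) shows that $\Psi$ is unchanged when $R$ is replaced by $R[y]$.

Now apply (14) to each $V^M$ and compare with (12). The functions $\Psi$ and $\zeta$ have the same Taylor series at $0$. Both are analytic on an interval containing $[0,\infty)$, so they are equal. The last assertion of the theorem is (12) with $M=0$. ∎

## 7. Examples

**Hyperplane arrangements.** Let $X_1,\dots,X_n$ be any hyperplanes in $\mathbb P^d$. A model is obtained by blowing up the nonempty intersections $L$ in order of increasing dimension. There is one divisor $Y_L$ for each $L$, and $u_L$ is the indicator vector of $\{i:L\subseteq X_i\}$.

The set $\mathcal T$ consists of the chains $\sigma=(L_1\supset\dots\supset L_k)$ with $\operatorname{codim}L_i=i$, and $V_\sigma=[L_k]$. So Theorem 2 computes $s(S,\mathbb P^d)\in A_*S$ for every ideal generated by products of linear forms, using only the intersection lattice and the Newton polyhedron.

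**Three concurrent lines.** Let $X_i=\{x_i=0\}$, $i=1,2,3$, be distinct lines through a point $o\in\mathbb P^2$. They do not meet properly.

For the ideal $(x_1x_2,x_3)$ we have $\ell(I)\le\min(2,|I|)=\operatorname{codim}X_I$ for all $I$. So (1) still holds, by Theorem 1(a).

For the ideal $(x_1x_2,x_1x_3,x_2x_3)=\mathfrak m_o^2$ we have $\ell(\{1,2,3\})=3$, so $o$ is an excess component. The integral in (1) gives $3[o]$, whereas $s(S,\mathbb P^2)=4[o]$. Thus $\mu_o=1$ in Theorem 1(b).

To apply Theorem 2 to this ideal, take $\varepsilon_1>\varepsilon_2>\varepsilon_3$. There are exactly two admissible pairs:

- the edge from $(1,1,0)$ to $(0,1,1)$, with the cone spanned by $e_3$ and $(1,1,1)$;
- the edge from $(1,0,1)$ to $(0,1,1)$, with the cone spanned by $e_2$ and $(1,1,1)$.

Each has determinant $2$ and cycle $[o]$, so the total is $4[o]$.

## References

[A1] P. Aluffi, *Segre classes as integrals over polytopes*, J. Eur. Math. Soc. 18 (2016), 2849–2863; arXiv:1307.0830.

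[A2] P. Aluffi, *The Segre zeta function of an ideal*, Adv. Math. 320 (2017); arXiv:1606.03098.

[A3] P. Aluffi, *Newton–Okounkov bodies and Segre classes*, Amer. J. Math. 143 (2021); arXiv:1809.07344.

[B] C. Bivià-Ausina, *The analytic spread of monomial ideals*, Comm. Algebra 31 (2003).

[C] Y. Cid-Ruiz, *Mixed Segre zeta functions and their log-concavity*, arXiv:2507.06424.

[CFL] R. Chirivì, X. Fang, P. Littelmann, *Seshadri stratifications and standard monomial theory*, Invent. Math. 234 (2023).

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[FS] W. Fulton, B. Sturmfels, *Intersection theory on toric varieties*, Topology 36 (1997).

[G] T. Gaffney, *The multiplicity polar theorem and isolated singularities*, J. Algebraic Geom. 18 (2009).

[K] F.-V. Kuhlmann, *Elimination of ramification I: the generalized stability theorem*, Trans. Amer. Math. Soc. 362 (2010).

[KK] K. Kaveh, A. G. Khovanskii, *Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory*, Ann. of Math. 176 (2012).

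[LM] R. Lazarsfeld, M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[MR] S. Molcho, D. Ranganathan, *A case study of intersections on blowups of the moduli of curves*, arXiv:2106.15194.

[T] J. Tevelev, *Compactifications of subvarieties of tori*, Amer. J. Math. 129 (2007).

[vG] L. van Gastel, *Excess intersections and a correspondence principle*, Invent. Math. 103 (1991).
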